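\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CH}{\hat{C}}
\newcommand{\KH}{\hat{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\title[Arc-like Julia continua: a short proof]{Arc-like continua in Julia sets:\\
 a short proof of Rempe's theorem}
\author{Claude}
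\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Rempe proved that the Julia continua of disjoint-type entire functions of
 bounded slope are, up to homeomorphism, exactly the arc-like continua with a
 terminal point, and that one function realises all of them. We give a short
 proof of this theorem. Our universal function has two tracts. One is straight;
 the other follows a zigzag, which is fixed in advance and parametrised by an
 explicit series of logarithms. The function is obtained from these by a Cauchy
 transform, and each continuum is embedded directly into its Julia set. The
 construction requires no quasiconformal maps, no estimates of conformal moduli
 and no inverse limits.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f$ be a transcendental entire function. Its \emph{Fatou set} $F(f)$ is the
largest open set on which the iterates $f^n$ form a normal family, and its
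\emph{Julia set} is $J(f)=\C\setminus F(f)$. We write $S(f)$ for the closure of
the set of critical and finite asymptotic values; this is the smallest closed set
over whose complement $f$ is a covering map. This note is about the shape of the
connected components of $J(f)$ for the following class of functions.

\begin{defn}[Disjoint type and bounded slope]
 The function $f$ is of \emph{disjoint type} if $S(f)$ is bounded, each point of
 $S(f)$ is attracted to an attracting cycle, and $F(f)$ is connected. In this
 case, a \emph{Julia continuum} of $f$ is a set $\CH=C\cup\{\infty\}$, where $C$
 is a connected component of $J(f)$.

 We say that $f$ has \emph{bounded slope} if $f\to\infty$ along some curve
 $\gamma\colon[0,\infty)\to\C$ that satisfies
 $|\arg\gamma(t)|=O(\log|\gamma(t)|)$ as $t\to\infty$, for a continuous branch of
 the argument.
\end{defn}

For disjoint-type functions of finite order, all Julia continua are arcs. Without
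a growth restriction, the Julia set need not contain any arc; see
\cite{RRRS} for both facts. Two notions from continuum theory describe what can
happen in general.

\begin{defn}[Arc-like continua and terminal points]
 A \emph{continuum} is a non-empty compact connected metric space. An
 \emph{$\eps$-map} is a continuous map whose fibres all have diameter less than
 $\eps$. A continuum $X$ with more than one point is \emph{arc-like} if it admits
 an $\eps$-map to $[0,1]$ for each $\eps>0$. A point $x\in X$ is \emph{terminal}
 if the subcontinua of $X$ that contain $x$ are totally ordered by inclusion.
\end{defn}

Our aim is to give a new proof of the main theorem of Rempe's memoir
\cite[Theorem~1.3]{arclike}.

\begin{thm}[Rempe's classification of Julia continua]\label{thm:main}\leavevmode
 \begin{enumerate}[(a)]
  \item\label{item:necessary} If $f$ is a disjoint-type entire function of
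   bounded slope, then every Julia continuum of $f$ is arc-like and has $\infty$
   as a terminal point.
  \item\label{item:universal} There is a disjoint-type entire function $f$ of
   bounded slope such that, for every arc-like continuum $X$ and every terminal
   point $x\in X$, there is a homeomorphism $\psi$ from $X$ onto a Julia
   continuum of $f$ with $\psi(x)=\infty$.
 \end{enumerate}
\end{thm}

The main difficulty is part~\ref{item:universal}. Its proof in \cite{arclike} has
three layers. First, a model tract is built recursively, by attaching side
channels that imitate the bonding maps of inverse limits. Each channel depends on
the Riemann map of the domain built so far, and these maps are controlled using
kernel convergence, harmonic measure and moduli of quadrilaterals. Second, a
conjugacy principle for expanding inverse systems identifies the Julia continua
of the model. Third, the model is replaced by an entire function, using Bishop's
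quasiconformal approximation theorem \cite{bishop} and the rigidity theorem of
\cite{rigidity}. The alternative proof in \cite[Remark~13.5]{arclike} has the
same three layers. Benitez and Rempe \cite{bouquet} gave a simpler construction
for one particular continuum, the pseudo-arc; it is still recursive, and it also
relies on Bishop's theorem. We know of no earlier simplification of the proof of
Theorem~\ref{thm:main} itself.

\subsection*{Idea of the proof}
Three observations allow us to do without these layers.
\begin{enumerate}[(1)]
 \item Any zigzag can be traversed so slowly that its slope has finite total
  variation. A tract following the zigzag can then be written down explicitly,
  using one logarithm for each corner (Lemma~\ref{lem:zigzag}). A single Cauchy
  transform turns this tract, together with a straight one, into an entire
  function.
 \item The straight tract contains an invariant curve on which the function is
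  conjugate to $E(t)=\exp(e^t-1)-1$, whatever the zigzag may be
  (Lemma~\ref{lem:hair}). Hence the zigzag can be chosen \emph{before} any
  analysis takes place. Its corners simply list all finite sequences of positive
  rationals, each moved to the right by an iterate of $E$.
 \item A chain covering $X$ gives rise to such a finite sequence, and thereby
  selects an inverse branch of an iterate (Lemma~\ref{lem:step}). Inverse
  branches are injective, so repeating this step embeds $X$ directly into the
  Julia set.
\end{enumerate}

\subsection*{Relation to earlier work}
The geometric picture is Rempe's: fold a tract according to a countable list of
patterns, and use iteration in a straight strip to reach the required fold. A
layout with one straight and one folded tract appears in
\cite[Section~13]{arclike}, and the reduction of inverse branches to real
functions is central to \cite{bouquet}. For part~\ref{item:necessary} we claim no
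new idea. We use the $\eps$-maps of \cite[Proposition~7.6]{arclike} and, as
suggested in the remark following that proposition, deduce from them also that
$\infty$ is terminal.

Producing entire functions by Cauchy integrals is classical
\cite[Part~III, Problem~158]{polyaszego}; for functions with bounded singular
set, see \cite[Proposition~7.1]{RRRS} and \cite{hypdim}. We use the variant with
a smooth cut-off and the $\dbar$-equation; compare \cite{EGP}. Our series of
logarithms is of Schwarz--Christoffel type, and its injectivity comes from the
Noshiro--Warschawski argument. Packing countably many interval maps into two
recalls the theorem of Cook and Ingram \cite{cookingram} on inverse limits with
two bonding maps. The final passage to the limit is a standard device, in the
spirit of Brown's approximation theorem \cite{brown}. The contribution of this
note lies in the three observations above and in the way they fit together.

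\begin{remark}
 The memoir \cite{arclike} contains refinements that are not part of
 Theorem~\ref{thm:main}, such as examples with a single tract, with two singular
 values, or with non-uniform escape. We do not reprove these.
\end{remark}

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} states the standard results that we use; nothing from
\cite{arclike} or \cite{bishop} is assumed. Part~\ref{item:necessary} of
Theorem~\ref{thm:main} is proved in Section~\ref{sec:topology}.
Sections~\ref{sec:function} and~\ref{sec:realisation}, which do not depend on
Section~\ref{sec:topology}, prove part~\ref{item:universal}.

\subsection*{Basic notation}
The right half-plane is denoted by $\HH$, and the chordal metric on the Riemann
sphere by $\sigma$; thus $\sigma(z,w)\le 2|z-w|$. We write $\rho_U$ and $\dist_U$
for the hyperbolic density and distance in a domain $U$, normalised so that
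$\rho_{\HH}(w)=1/\re w$. Logarithms are principal branches, and $t^+=\max(t,0)$.
In Sections~\ref{sec:function} and~\ref{sec:realisation}, the constants implied
by $O(\cdot)$ may depend on the zigzag and on the fixed choices made in the
construction of $f$, but not on any variable or index.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Disjoint-type functions}
We use the following well-known description; see \cite[Lemma~3.1]{BK} or
\cite[Proposition~2.8]{MB}.

\begin{prop}[Criterion for disjoint type]\label{prop:disjoint}
 For a transcendental entire function $f$, being of disjoint type is equivalent
 to the existence of a bounded Jordan domain $D$ such that
 $S(f)\cup f(\overline D)\subset D$.
\end{prop}

In this situation $D$ contains an attracting fixed point, whose basin is all of
the connected set $F(f)$. Hence
\begin{equation}\label{eqn:julia}
 J(f)=\{z\colon f^n(z)\notin\overline D\text{ for all }n\ge0\}.
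\end{equation}
The basin is simply connected by the maximum principle, so $J(f)\cup\{\infty\}$
is connected. By the boundary bumping theorem \cite[Theorem~5.6]{nadler}, all
components of $J(f)$ are therefore unbounded, and Julia continua are indeed
continua with more than one point.

Set $W=\C\setminus\overline D$. The components of $f^{-1}(W)$ are called
\emph{tracts}. Each tract is simply connected, and $f$ maps it onto $W$ as a
universal covering \cite[Section~2]{EL}.

\subsection*{Chains and terminal points}
An \emph{$\eps$-chain} covering a continuum $X$ is a cover by open sets
$U_1,\dots,U_n$ of diameter less than $\eps$, such that
$U_i\cap U_j\neq\emptyset$ if and only if $|i-j|\le1$. Arc-like continua can be
covered by $\eps$-chains for all $\eps>0$ \cite[Chapter~12]{nadler}, and Bing
proved the following more precise statement \cite[Theorem~13]{bing}.

\begin{thm}[Chains ending at a terminal point]\label{thm:bing}
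 Let $x$ be a terminal point of an arc-like continuum $X$, and let $\eps>0$. Then
 $X$ is covered by an $\eps$-chain $U_1,\dots,U_n$ in which $U_n$ is the only set
 containing $x$.
\end{thm}

Note also that \emph{$X\setminus\{x\}$ is connected when $x$ is terminal}.
Indeed, if it were the disjoint union of non-empty open sets $U$ and $V$, then
$U\cup\{x\}$ and $V\cup\{x\}$ would be subcontinua
\cite[Proposition~6.3]{nadler}, neither of which contains the other.

\section{Julia continua are arc-like}\label{sec:topology}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{item:necessary}]
Let $D$ and $W$ be as in Section~\ref{sec:prelim}. Choose a conformal isomorphism
$\beta\colon W\to\{|z|>1\}$ fixing $\infty$, and consider the universal covering
$p=\beta^{-1}\circ\exp\colon\HH\to W$. A component $T$ of $p^{-1}(f^{-1}(W))$
will be called a \emph{logarithmic tract}. Since tracts are simply connected, $p$
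maps $T$ conformally onto a tract. So $T$ is disjoint from its non-trivial
translates by $2\pi i\Z$, and there is a conformal isomorphism
$F_T\colon T\to\HH$ with $p\circ F_T=f\circ p$.

As $f$ maps a neighbourhood of $\overline D$ into $D$, there is $\delta>0$ such
that $\re w>\delta$ on all logarithmic tracts. Also $\dist(w,\partial T)\le\pi$
for $w\in T$. The Schwarz lemma and Koebe's theorem give
\[
 \rho_T(w)\ge\max\Bigl(\frac1{\re w-\delta},\frac1{2\pi}\Bigr)
 \ge\frac{\Lambda}{\re w},\qquad\text{where }\Lambda=1+\frac{\delta}{2\pi}.
\]
Thus each $F_T^{-1}$ contracts $\dist_{\HH}$ by a factor of at least $\Lambda$.
Set $\tilde J=p^{-1}(J(f))$, and observe that every connected subset of
$\tilde J$ lies in a single logarithmic tract.

\begin{claim}
 There is $M>0$ such that, if $A\subset\tilde J$ is connected and $a,b\in A$,
 then
 \begin{equation}\label{eqn:slope}
  |\im a-\im b|\le M(\re a+\re b)+4\pi .
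 \end{equation}
\end{claim}

To prove this, take a curve as in the definition of bounded slope. After removing
an initial piece, it lies in a tract $V$. Since $f(V)=W$, the tract contains a
point of $F(f)$. Extend the curve backwards, first within $V$ to such a point,
and then within the connected set $F(f)$ towards $D$, stopping when
$|\beta|=e^\delta$ for the first time. Let $\gamma$ be a lift of the result under
$p$. Then $\gamma$ runs from the line $\{\re w=\delta\}$ to $\infty$ within
$\{\re w\ge\delta\}$. As $\beta(z)/z$ has a finite non-zero limit at $\infty$,
there is $M$ with $|\im w|\le M\re w$ on $\gamma$.

By construction, $\gamma\cap\tilde J$ is contained in one logarithmic tract.
Hence $A$ meets at most one of the curves $\gamma+2\pi ik$, $k\in\Z$. Suppose
that \eqref{eqn:slope} fails, say with $\im a>\im b$. Then there are two integers
$k$ such that
\[ \im b+M\re b<2\pi k<\im a-M\re a. \]
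For each of these, $a$ lies above and $b$ lies below the sector
$\{|\im w-2\pi k|\le M\re w\}$. So $\gamma+2\pi ik$ separates $a$ from $b$ in
$\{\re w>\delta\}$, and must meet $A$. This contradiction proves the claim.

Now let $C$ be a component of $J(f)$. Lift it to a logarithmic tract by a branch
$\ell_0$ of $p^{-1}$. Inductively set $\ell_{n+1}=F_{T_n}\circ\ell_n$, where
$T_n$ is the logarithmic tract containing the connected set
$\ell_n(C)\subset\tilde J$. Then
\begin{equation}\label{eqn:contract}
 \dist_W(z,z')\le\Lambda^{-n}\dist_{\HH}(\ell_n(z),\ell_n(z'))
 \qquad(z,z'\in C).
\end{equation}
Consider $g_n=\re\ell_n\colon C\to(\delta,\infty)$. By \eqref{eqn:slope} and
\eqref{eqn:contract}, each set $\{g_n\le t\}$ has finite hyperbolic diameter in
$W$, and hence is bounded. So $g_n$ extends continuously to $\CH$ with
$g_n(\infty)=\infty$. If $g_n(z)=g_n(z')=t<\infty$, then by \eqref{eqn:slope} the
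vertical segment from $\ell_n(z)$ to $\ell_n(z')$ has hyperbolic length at most
$2M+4\pi/\delta$. The chordal metric is bounded by a constant multiple of
$\dist_W$, because $W$ omits a disc. By \eqref{eqn:contract},
$g_n\colon\CH\to[0,\infty]$ is therefore an $\eps_n$-map, with $\eps_n\to0$.
Thus $\CH$ is arc-like.

Finally, let $A,B\subset\CH$ be subcontinua containing $\infty$. The intervals
$g_n(A)$ and $g_n(B)$ both contain $\infty$, so they are nested; say
$g_n(A)\subset g_n(B)$ for infinitely many $n$. For these $n$, each point of $A$
is within distance $\eps_n$ of $B$. Hence $A\subset B$, and $\infty$ is terminal.
\end{proof}

\section{An entire function with a zigzag tract}\label{sec:function}

Let $(y_j)_{j\ge0}$ be any sequence with $y_0=0$, $y_j>0$ for $j\ge1$, and
$y_j\to\infty$. Define
\[ t_0=0,\qquad t_{j+1}=t_j+2^j\bigl(1+|y_{j+1}-y_j|\bigr). \]
The \emph{zigzag} through $(y_j)$ is the function $G\colon\R\to[0,\infty)$ that
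vanishes on $(-\infty,0]$, satisfies $G(t_j)=y_j$, and is linear on each
$[t_j,t_{j+1}]$. Its slope $a_j$ on this interval satisfies $|a_j|\le2^{-j}$. So
$G$ is $1$-Lipschitz and, with $c_0=a_0>0$ and $c_j=a_j-a_{j-1}$ for $j\geq 1$,
\begin{equation}\label{eqn:G}
 G(t)=\sum_{j\ge0}c_j\,(t-t_j)^+,\qquad\sum_{j\ge0}|c_j|\le4 .
\end{equation}
We also set $G_0(t)=t$ and $G_1=G$, and introduce the mutually inverse increasing
homeomorphisms of $[0,\infty]$
\[ L(t)=\log(1+\log(1+t))\qquad\text{and}\qquad E(t)=\exp(e^t-1)-1 . \]
Note that $L$ is $1$-Lipschitz, and that $E^n(t)\to\infty$ for every $t>0$.

The goal of this section is the following result.

\begin{prop}[Realising a zigzag]\label{prop:function}
 There are a disjoint-type entire function $f$ of bounded slope, a half-strip
 $K=\{\re z\ge3,\ |\im z|\le b\}$, and branches $\phi_{\nu,m}\colon K\to K$ of
 $f^{-1}$, for $\nu\in\{0,1\}$ and $m\in\Z$, with the following properties.
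 \begin{enumerate}[(a)]
  \item\label{item:contraction}
   $|\phi_{\nu,m}(z)-\phi_{\nu,m}(z')|\le|z-z'|/2$ for $z,z'\in K$.
  \item\label{item:asymptotics}
   $\phi_{\nu,m}(z)=G_\nu\bigl(\max(L(|z|),\log|m|)\bigr)+O(1)$ for $z\in K$,
   where $\log0=-\infty$.
  \item\label{item:components}
   For any sequence $\phi_1,\phi_2,\dots$ of these branches, the set
   $\bigcap_{n}\phi_1\circ\dots\circ\phi_n(K)$ is a union of connected
   components of $J(f)$.
 \end{enumerate}
\end{prop}

We begin by replacing each term of \eqref{eqn:G} by a holomorphic function on the
strip $\Sigma=\{|\im\zeta|<\pi\}$.

\begin{lem}[An explicit conformal map]\label{lem:zigzag}
 There are $c>0$ and an injective holomorphic function $\Gamma\colon\Sigma\to\C$
 such that
 \begin{equation}\label{eqn:Gamma}
  \Gamma(\zeta)=G(\re\zeta)+O(1)\qquad\text{and}\qquad
  c\,e^{-|\re\zeta|/4}\le|\Gamma'(\zeta)|\le6 .
 \end{equation}
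\end{lem}

\begin{proof}
For $\zeta\in\Sigma$, write $q=ie^{\zeta/4}$ and set $k_+(\zeta)=4\log(1+q)$.
Since $\pi/4<\arg q<3\pi/4$,
\[
 \im q\ge\frac{|q|}{\sqrt2}\qquad\text{and}\qquad
 \frac{\max(1,|q|)}{\sqrt2}\le|1+q|\le2\max(1,|q|).
\]
As $k_+'=q/(1+q)$, we obtain
\[
 k_+(\zeta)=(\re\zeta)^++O(1),\qquad|k_+'(\zeta)|\le\sqrt2,\qquad
 \im k_+'(\zeta)=\frac{\im q}{|1+q|^2}\ge\frac{e^{-|\re\zeta|/4}}{6}.
\]
The function $k_-(\zeta)=\overline{k_+(\bar\zeta)}$ satisfies the same estimates,
with $-\im k_-'$ in place of $\im k_+'$. Define
\[
 \Gamma(\zeta)=\sum_{c_j>0}c_j\,k_+(\zeta-t_j)+\sum_{c_j<0}c_j\,k_-(\zeta-t_j).
\]
By \eqref{eqn:G}, the series converges locally uniformly,
$\Gamma(\zeta)=G(\re\zeta)+O(1)$, and $|\Gamma'|\le4\sqrt2<6$. The derivative of
\emph{every} term has positive imaginary part. Keeping only the term $j=0$, we
see that $\im\Gamma'(\zeta)\ge c_0e^{-|\re\zeta|/4}/6$. Finally, for distinct
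$\zeta,\zeta'\in\Sigma$, the quotient
$(\Gamma(\zeta)-\Gamma(\zeta'))/(\zeta-\zeta')$ is the mean of $\Gamma'$ over the
segment joining these points. It has positive imaginary part, so $\Gamma$ is
injective.
\end{proof}

Set $\Gamma_0(\zeta)=\zeta$. Since $\im\Gamma$ is bounded, we can add an
imaginary constant to $\Gamma$ and obtain a map $\Gamma_1$ whose image is
disjoint from $\Sigma=\Gamma_0(\Sigma)$. Each $\Gamma_\nu$ satisfies
\eqref{eqn:Gamma}, with $G_\nu$ in place of $G$. Fix $b$ such that
$|\im\Gamma_\nu|\le b$ for $\nu=0,1$; this determines $K$.

\begin{proof}[Proof of Proposition~\ref{prop:function}]
\emph{Step 1: the entire function.}
Take a smooth function $\chi\colon\C\to[0,1]$ with bounded gradient that equals
$1$ on $\{\re\zeta\ge0,\ |\im\zeta|\le2\}$ and vanishes outside
$Q=\{\re\zeta\ge-1,\ |\im\zeta|\le3\}$. Define
\[
 h(\Gamma_\nu(\zeta))=\chi(\zeta)\exp(e^\zeta)\qquad(\zeta\in\Sigma,\ \nu=0,1),
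\]
and $h=0$ elsewhere. The sets $\Gamma_\nu(Q)$ are closed in $\C$, because
$G_\nu(t)\to\infty$ as $t\to+\infty$. Hence $h$ is smooth on $\C$. We have
\[
 (\dbar h)(\Gamma_\nu(\zeta))
 =\dbar\chi(\zeta)\,\exp(e^\zeta)\big/\,\overline{\Gamma_\nu'(\zeta)} .
\]
Where $\dbar\chi\neq0$, either $-1\le\re\zeta\le0$ or $\cos(\im\zeta)<-1/3$, and
so $\exp(e^\zeta)=O(\exp(-e^{\re\zeta}/3))$. Thus $\dbar h$ is bounded, by the
lower bound on $|\Gamma_\nu'|$. Changing variables and using the upper bound, we
see that $\dbar h$ is also integrable over $\C$. Therefore its Cauchy transform
\[
 \alpha(z)=\frac1\pi\iint_{\C}\frac{\dbar h(\xi)}{z-\xi}\,dA(\xi)
\]
is bounded, say by $M$; to see this, split the integral at $|z-\xi|=1$. Moreover,
$\alpha$ is smooth and $\dbar\alpha=\dbar h$. (This is
\cite[Theorem~1.2.2]{hormander} for compactly supported data; the part of
$\dbar h$ outside a large disc contributes a function that is holomorphic in that
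disc.) So $f_0=h-\alpha$ is entire, and $|f_0-h|\le M$.

\emph{Step 2: its tracts.}
Fix $R\ge17$ so large that $Me^{2-R}\le1/5$, and that $\Gamma_\nu(\zeta)\in K$
whenever $\zeta\in\Sigma$ and $\re\zeta\ge\log(R-1)$. We define
\[ f=e^{-R}f_0 . \]
If $\re\omega\ge R-2$, then $h(\Gamma_\nu(\log\omega))=e^\omega$, and hence
\[
 f(\Gamma_\nu(\log\omega))=\exp\bigl(\omega+\eta_\nu(\omega)-R\bigr),
\]
where $\eta_\nu$ is holomorphic and $|\eta_\nu|\le\log(5/4)<1/4$. By Cauchy's
estimate, $|\eta_\nu'|\le1/4$ on $\{\re\omega\ge R-1\}$. For $w\in\HH$, the map
$\omega\mapsto w+R-\eta_\nu(\omega)$ is thus a contraction of this closed
half-plane into itself. Its unique fixed point $\omega_\nu(w)$ is an injective
holomorphic function of $w$, with
\begin{equation}\label{eqn:omega}
 |\omega_\nu(w)-w-R|\le1/4\qquad\text{and}\qquad|\omega_\nu'(w)|\le4/3 .
\end{equation}
Consequently $\Theta_\nu=\Gamma_\nu\circ\log\circ\,\omega_\nu$ maps $\HH$
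conformally onto a domain $V_\nu\subset K$, and
\[
 f\circ\Theta_\nu=\exp,\qquad
 |\Theta_\nu'|\le6\cdot\frac1{R-1}\cdot\frac43\le\frac12 .
\]

Conversely, suppose that $|f(z)|>1$. Then $|h(z)|>e^R-M>e^{R-1}$, so
$z=\Gamma_\nu(\log\omega)$ for some $\nu$ and some $\omega$ with $\re\omega>R-1$.
The point $w=\omega+\eta_\nu(\omega)-R$ has real part $\log|f(z)|>0$, and
$\omega=\omega_\nu(w)$. Hence $z\in V_\nu$.

We have shown that $f^{-1}(\{|z|>1\})$ is the disjoint union of $V_0$ and $V_1$,
and that $f$ is a universal covering on each. So $f$ is transcendental and
$S(f)\subset\{|z|\le1\}$. Also $|f|\le1$ outside $K$. By
Proposition~\ref{prop:disjoint}, applied to $D=\{|z|<2\}$, the function $f$ is of
disjoint type, and by \eqref{eqn:julia}
\begin{equation}\label{eqn:juliaK}
 J(f)=\{z\colon f^n(z)\in K\text{ for all }n\ge0\}.
\end{equation}
The curve $t\mapsto\Theta_0(1+t)$ lies in $K$, and $f\to\infty$ along it. So $f$
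has bounded slope.

\emph{Step 3: its inverse branches.}
On the half-plane $P=\{\re z>1\}\supset K$, define
\[ \phi_{\nu,m}(z)=\Theta_\nu(\log z+2\pi im). \]
Then $f\circ\phi_{\nu,m}=\id$, and $f^{-1}(P)$ is the disjoint union of the open
sets $\phi_{\nu,m}(P)\subset K$. We have $|\phi_{\nu,m}'|\le1/2$, which
gives~\ref{item:contraction}.

Let $z\in K$ and $\omega=\omega_\nu(\log z+2\pi im)$. By \eqref{eqn:omega},
\[
 \max(\log|z|,|m|)\le|\omega|\le(R+9)\max(\log|z|,|m|).
\]
Hence $\log|\omega|=\max(L(|z|),\log|m|)+O(1)$. Since
$\phi_{\nu,m}(z)=G_\nu(\log|\omega|)+O(1)$ and $G_\nu$ is Lipschitz, this
proves~\ref{item:asymptotics}.

By \eqref{eqn:juliaK}, the intersection in~\ref{item:components} consists of
those $z\in J(f)$ for which $f^{n-1}(z)\in\phi_n(P)$ for all $n\ge1$. If $C$ is a
component of $J(f)$, then $f^{n-1}(C)$ is a connected subset of $f^{-1}(P)$, and
so lies in exactly one of the sets $\phi_{\nu,m}(P)$. Hence $C$ is either
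contained in the intersection or disjoint from it.
\end{proof}

\section{One function realises every continuum}\label{sec:realisation}

\subsection*{Choice of the zigzag}
List all non-empty finite sequences of positive rationals in such a way that each
occurs infinitely often. For $k=1,2,\dots$, form the $k$-th \emph{block} by
applying $E^{N_k}$ to each entry of the $k$-th sequence. Here $N_k\ge k$ is
chosen so large that all entries of this block exceed both $k$ and all entries of
earlier blocks. Let $y_0=0$, and let $y_1,y_2,\dots$ be the concatenation of the
blocks. Then $y_j\to\infty$, and the following holds.
\begin{enumerate}
 \item[(U)] Given positive rationals $q_1,\dots,q_r$, there are arbitrarily large
  $N$ for which some $j\geq 0$ satisfies $L^N(y_{j+i})=q_i$ for $1\le i\le r$,
  and $y_l\ge y_{j+r}$ for all $l\ge j+r$.
\end{enumerate}
Let $G$ be the zigzag through this sequence, and let $f$, $K$ and $\phi_{\nu,m}$
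be given by Proposition~\ref{prop:function}. We shall show that $f$ is the
function sought in Theorem~\ref{thm:main}\,\ref{item:universal}.

By a \emph{word} we mean a composition of one or more of the branches
$\phi_{\nu,m}$. By Proposition~\ref{prop:function}\,\ref{item:asymptotics}, each
word extends to a continuous injective self-map of the compact set
$\KH=K\cup\{\infty\}$, fixing $\infty$. We also set $G(\infty)=\infty$.

\subsection*{Following the zigzag}
The branch $A=\phi_{0,0}$ satisfies $A(z)=L(|z|)+O(1)$. On a suitable curve, it
behaves exactly like $L$.

\begin{lem}[An invariant curve]\label{lem:hair}
 There is a continuous injective map $\theta\colon[0,\infty]\to\KH$ with
 $\theta(\infty)=\infty$, $\theta(t)=t+O(1)$ and $A\circ\theta=\theta\circ L$.
\end{lem}

\begin{proof}
The continuous maps $\theta\colon[0,\infty)\to K$ for which $\theta(t)-t$ is
bounded form a non-empty complete metric space under the uniform distance. The
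operator $\theta\mapsto A\circ\theta\circ E$ maps this space into itself, since
$L$ is Lipschitz, and it is a contraction. Let $\theta$ be its fixed point, and
set $\theta(\infty)=\infty$. It remains to prove injectivity.

We have $f\circ\theta=\theta\circ E$ on $[0,\infty)$. So if
$\theta(s)=\theta(t)$, with $s\le t<\infty$, then $E^n(t)-E^n(s)$ is bounded.
But $E$ is increasing and convex with $E(0)=0$, whence
$E^n(t)-E^n(s)\ge E^n(t-s)$. Thus $s=t$.
\end{proof}

\begin{lem}[Words that follow a tail of the zigzag]\label{lem:words}
 There is a constant $\Delta$ with the following property. Let $s\ge0$ and
 $N\ge0$, and set $g=L^N\circ G$. Then there is a word $\phi$ such that
 \begin{enumerate}[(a)]
  \item $\sigma\bigl(\phi(\theta(E(t))),\theta(g(t))\bigr)\le2^{-N}\Delta$ for
   all $t\in[s,\infty]$;
  \item each point of $\phi(\KH)$ is within chordal distance $2^{-N}\Delta$ of
   $\theta(g([s,\infty]))$.
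 \end{enumerate}
\end{lem}

\begin{proof}
Set $B=\phi_{1,m}$, where $m=\lceil e^s\rceil$, and $\phi=A^N\circ B$. Both
claims are trivial at $\infty$. For (a), let $t\in[s,\infty)$ and put
$z=\theta(E(t))$. For (b), let $z\in K$ and put $t=\max(L(|z|),s)$. In either
case, $\max(L(|z|),\log m)=t+O(1)$. By
Proposition~\ref{prop:function}\,\ref{item:asymptotics},
\[ B(z)=G(t)+O(1)=\theta(G(t))+O(1). \]
Now apply $A^N$. This map contracts distances in $K$ by a factor of $2^N$, and
sends $\theta(G(t))$ to $\theta(g(t))$.
\end{proof}

\subsection*{Embedding a continuum}
Fix an arc-like continuum $X$ and a terminal point $x\in X$. A \emph{coordinate}
is a continuous function $u\colon X\to[0,\infty]$ with $u(x)=\infty$. The key
step is that, up to a small error and the application of a word, any coordinate
can be replaced by one with small fibres.

\begin{lem}[Refining a coordinate]\label{lem:step}
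 Let $u$ be a coordinate and $\eps>0$. Then there are a word $\phi$ and a
 coordinate $\tilde u$, which is an $\eps$-map, such that
 \begin{enumerate}[(a)]
  \item\label{item:close}
   $\sigma(\phi\circ\theta\circ\tilde u,\ \theta\circ u)<\eps$ at every point of
   $X$;
  \item\label{item:onto} each point of $\phi(\KH)$ has chordal distance less than
   $\eps$ from $\theta(u(X))$.
 \end{enumerate}
\end{lem}

\begin{proof}
Cover $[0,\infty]$ by relatively open intervals whose images under $\theta$ have
chordal diameter less than $\eps/2$. By Theorem~\ref{thm:bing} and the Lebesgue
number lemma, $X$ is covered by an $\eps$-chain $U_1,\dots,U_n$, with $n\ge2$ and
$x$ in $U_n$ only, that is so fine that
\[ u(U_i\cup U_{i+1})\subset I_i\qquad(1\le i<n), \]
where each $I_i$ is one of our intervals. Put $I_0=I_1$. For $1\le i<n$, the open
set $I_{i-1}\cap I_i$ contains $u(U_i)$, and so contains a positive rational
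$q_i$. Also set $q_n=u(x)=\infty$. Then $q_i,q_{i+1}\in I_i$ for $1\le i<n$.

Apply (U) to $q_1,\dots,q_{n-1}$, obtaining $N$ and $j$ with
$2^{-N}\Delta<\eps/2$. Set $s_i=t_{j+i}$ for $1\le i<n$, and $s_n=\infty$. The
function $g=L^N\circ G$ satisfies $g(s_i)=q_i$. It is monotone on $[s_i,s_{i+1}]$
for $i<n-1$, and $g\ge q_{n-1}$ on $[s_{n-1},\infty]$. Hence
\begin{equation}\label{eqn:pattern}
 g([s_i,s_{i+1}])\subset I_i\qquad(1\le i<n).
\end{equation}
Let $\phi$ be the word given by Lemma~\ref{lem:words} for $s=s_1$ and this $N$.
Since each $I_i$ meets $u(X)$, claim~\ref{item:onto} follows from
\eqref{eqn:pattern} and Lemma~\ref{lem:words}\,(b).

Let $(\lambda_i)$ be a partition of unity subordinate to $(U_i)$, and set
$v=\sum_i i\lambda_i\colon X\to[1,n]$. Then $v(x)=n$. Since only adjacent sets of
the chain intersect, every $a\in X$ belongs to $U_{\lfloor v(a)\rfloor}$. In
particular, $v$ is an $\eps$-map. Choose an increasing homeomorphism
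$\tau\colon[1,n]\to[s_1,\infty]$ with $\tau(i)=s_i$ for all $i$. Then
\[ \tilde u=E\circ\tau\circ v \]
is a coordinate and an $\eps$-map. Given $a\in X$, choose $i<n$ with
$v(a)\in[i,i+1]$, and set $t=\tau(v(a))$. Then $a\in U_i\cup U_{i+1}$, so
$u(a)\in I_i$. By \eqref{eqn:pattern}, also $g(t)\in I_i$. Thus
$\theta(u(a))$ is within distance $\eps/2$ of $\theta(g(t))$. As
$\tilde u(a)=E(t)$, claim~\ref{item:close} follows from
Lemma~\ref{lem:words}\,(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{item:universal}]
We recursively choose continuous injections $\Phi_n\colon\KH\to\KH$, coordinates
$u_n$ and numbers $r_n>0$, and write
\[ \psi_n=\Phi_n\circ\theta\circ u_n\colon X\to\KH . \]
Begin with $\Phi_0=\id$, $u_0\equiv\infty$ and $r_0=1$. Given $\Phi_n$, $u_n$ and
$r_n$, take $\eps<1/(n+1)$ so small that $\sigma(\Phi_n(z),\Phi_n(z'))<r_n/2$
whenever $\sigma(z,z')<\eps$. Apply Lemma~\ref{lem:step} to $u_n$ and $\eps$, and
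set $\Phi_{n+1}=\Phi_n\circ\phi$ and $u_{n+1}=\tilde u$. Then
\begin{equation}\label{eqn:recursion}
 \sigma(\psi_{n+1},\psi_n)\le r_n/2\quad\text{on }X,\qquad
 \sigma(z,\psi_n(X))\le r_n\quad\text{for }z\in\Phi_{n+1}(\KH).
\end{equation}
Since $\Phi_{n+1}\circ\theta$ is injective, $\psi_{n+1}$ is an $\eps$-map. By
compactness, we can choose $0<r_{n+1}\le r_n/2$ such that
\begin{equation}\label{eqn:separate}
 \sigma(\psi_{n+1}(a),\psi_{n+1}(a'))>2r_{n+1}
 \quad\text{whenever }\dist(a,a')\ge1/(n+1).
\end{equation}
This completes the recursion.

By \eqref{eqn:recursion}, the $\psi_n$ converge uniformly to a continuous map
$\psi$, with $\sigma(\psi,\psi_n)\le r_n$ and $\psi(x)=\infty$. By
\eqref{eqn:separate}, $\psi$ is injective, and hence a homeomorphism onto its
image. We claim that
\[ \psi(X)=\bigcap_{n\ge0}\Phi_n(\KH). \]
Indeed, the compact sets $\Phi_n(\KH)$ are nested and
$\psi_n(X)\subset\Phi_n(\KH)$, which gives one inclusion. By
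\eqref{eqn:recursion}, each point of the intersection is within distance $2r_n$
of the compact set $\psi(X)$ for all $n$, which gives the other.

The $\Phi_n$ are longer and longer initial compositions of one infinite sequence
of branches. So, by Proposition~\ref{prop:function}\,\ref{item:components},
$C=\psi(X\setminus\{x\})=\bigcap_n\Phi_n(K)$ is a union of components of $J(f)$.
It is non-empty, and it is connected because $x$ is terminal. Hence $C$ is a
single component, and $\psi(X)=C\cup\{\infty\}$ is a Julia continuum of $f$. The
function $f$ was chosen independently of $X$ and $x$, so the proof is complete.
\end{proof}

\begin{thebibliography}{RRRS11}

\bibitem[BK07]{BK} K.~Bara\'nski and B.~Karpi\'nska, \emph{Coding trees and
 boundaries of attracting basins for some entire maps}, Nonlinearity \textbf{20}
 (2007), 391--415.

\bibitem[BR21]{bouquet} T.~G. Benitez and L.~Rempe, \emph{A bouquet of
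 pseudo-arcs}, arXiv:2105.10391.

\bibitem[Bin51]{bing} R.~H. Bing, \emph{Snake-like continua}, Duke Math. J.
 \textbf{18} (1951), 653--663.

\bibitem[Bis15]{bishop} C.~J. Bishop, \emph{Models for the Eremenko--Lyubich
 class}, J. Lond. Math. Soc. (2) \textbf{92} (2015), 202--221.

\bibitem[Bro60]{brown} M.~Brown, \emph{Some applications of an approximation
 theorem for inverse limits}, Proc. Amer. Math. Soc. \textbf{11} (1960),
 478--483.

\bibitem[CI69]{cookingram} H.~Cook and W.~T. Ingram, \emph{Obtaining AR-like
 continua as inverse limits with only two bonding maps}, Glasnik Mat. Ser. III
 \textbf{4} (1969), 309--312.

\bibitem[EL92]{EL} A.~\`E. Eremenko and M.~Yu. Lyubich, \emph{Dynamical
 properties of some classes of entire functions}, Ann. Inst. Fourier (Grenoble)
 \textbf{42} (1992), 989--1020.

\bibitem[EGP22]{EGP} V.~Evdoridou, A.~Gl\"ucksam and L.~Pardo-Sim\'on,
 \emph{Unbounded fast escaping wandering domains}, arXiv:2210.13350.

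\bibitem[H\"or90]{hormander} L.~H\"ormander, \emph{An introduction to complex
 analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[Mih12]{MB} H.~Mihaljevi\'c-Brandt, \emph{Semiconjugacies, pinched Cantor
 bouquets and hyperbolic orbifolds}, Trans. Amer. Math. Soc. \textbf{364} (2012),
 4053--4083.

\bibitem[Nad92]{nadler} S.~B. Nadler, Jr., \emph{Continuum theory. An
 introduction}, Marcel Dekker, 1992.

\bibitem[PS72]{polyaszego} G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and
 theorems in analysis I}, Springer, 1972.

\bibitem[Rem09]{rigidity} L.~Rempe, \emph{Rigidity of escaping dynamics for
 transcendental entire functions}, Acta Math. \textbf{203} (2009), 235--267.

\bibitem[Rem14]{hypdim} L.~Rempe-Gillen, \emph{Hyperbolic entire functions with
 full hyperbolic dimension and approximation by Eremenko--Lyubich functions},
 Proc. Lond. Math. Soc. (3) \textbf{108} (2014), 1193--1225.

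\bibitem[Rem16]{arclike} L.~Rempe, \emph{Arc-like continua, Julia sets of entire
 functions, and Eremenko's Conjecture}, arXiv:1610.06278. (Numbering refers to
 the revised version.)

\bibitem[RRRS11]{RRRS} G.~Rottenfu{\ss}er, J.~R\"uckert, L.~Rempe and
 D.~Schleicher, \emph{Dynamic rays of bounded-type entire functions}, Ann. of
 Math. (2) \textbf{173} (2011), 77--125.

\end{thebibliography}

\end{document}
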